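\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{On the Complexity of Optimal Deterministic\\ Budget-Balanced Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that computing a welfare-maximizing deterministic budget-balanced mechanism is NP-hard for two agents with independent, explicitly listed types. This holds for Bayesian and for dominant-strategy incentives, and for interim and ex-post individual rationality. It answers an open question of Conitzer. We also determine how well the problem can be approximated in two central cases:
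\begin{enumerate}
\item With Bayesian incentives, it is strongly NP-hard to obtain a $1/2+\eps$ fraction of the optimum, even for bilateral trade of a single item. This is tight: in bilateral trade, the better of two take-it-or-leave-it offers is known to obtain $1/2$.
\item With dominant strategies and ex-post budget balance, it is NP-hard to obtain a $1/N^{1-\eps}$ fraction of the optimum, where $N$ is the number of type profiles. A simple mechanism obtains $1/N$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A buyer and a seller meet on a trading platform. Each privately knows what the item is worth to them, and the platform knows the two distributions. The platform wants a rule for trading that creates as much value as possible. The traders must be willing to take part and to tell the truth, and the platform will not subsidize them. Myerson and Satterthwaite \cite{MS83} showed that such a rule must in general forgo some beneficial trades, so the platform has to solve an optimization problem.

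More generally, we are given a finite set of outcomes and, for each of two agents, an explicit list of types with their probabilities and values. We look for a truthful, individually rational and budget-balanced mechanism of maximum expected welfare. If the mechanism may toss coins, this is a linear program of polynomial size \cite{CS02}. Coin tosses are hard to audit, however, and one often wants the reports to determine the outcome. We call the resulting problem the \emph{optimal deterministic budget-balanced mechanism problem}.

Conitzer \cite{Con26} poses its complexity as an open problem. Related deterministic design problems are NP-hard already when only one agent has private information \cite{CS04,Con26}. That case is trivial here: the informed agent chooses the outcome and compensates the other, which is fully efficient. Hardness has to come from the interaction of two informed agents. On the algorithmic side, much effort has gone into simple mechanisms, such as posted prices and take-it-or-leave-it offers. This leaves two questions:
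\begin{enumerate}
\item Can an optimal deterministic budget-balanced mechanism be found in polynomial time?
\item If not, can an efficient algorithm at least give a better guarantee than the simple mechanisms?
\end{enumerate}
Unless P $=$ NP, both answers are negative, already in the model of Myerson and Satterthwaite.

Our main reduction is similar in outline to the one that Chen, Matikas, Paparas and Yannakakis \cite{CMPY18} used for bundle pricing. They build an instance with two simple candidate solutions and use a relaxed integer program to exclude all others. The hard problem is hidden in lower-order terms, and one parameter is tuned so that these terms decide between the candidates. In their setting the lower-order terms act on the objective, so the two candidates have almost the same value. We let them act on the \emph{budget}. They then decide whether the better candidate is affordable, and the two values can differ by a factor of almost two.

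\subsection{Our Results}

Section \ref{sec:prelim} defines the \emph{variants} of the problem, one for each combination of the usual notions of incentive compatibility, individual rationality, budget balance and welfare. We write $\OPT$ for the optimum of the variant at hand and $\FB$ for the first-best welfare, which ignores incentives. Let $N$ be the number of type profiles and $k$ the number of types of the agent who has fewer. A \emph{$\rho$-approximation} returns a feasible mechanism of value at least $\rho\cdot\OPT$.

We begin with the guarantees of simple mechanisms. Part 1 is due to Brustle, Cai, Wu and Zhao \cite{BCWZ17}.

\begin{theorem}\label{thm:simple}
The following can be computed in polynomial time:
\begin{enumerate}
\item a $(1/2)$-approximation for bilateral trade, in every Bayesian variant;
\item a $(1/k)$-approximation in every Bayesian variant;
\item a $(1/\min\{N,k2^{k-1}\})$-approximation in every variant.
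\end{enumerate}
\end{theorem}

Our main result shows that the first guarantee is the best possible.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and any Bayesian variant. Given an instance of bilateral trade, it is strongly NP-hard to distinguish $\OPT\ge(1-\eps)\FB$ from $\OPT\le(1/2+\eps)\FB$. The problem remains NP-hard when the seller has only $O(1/\eps)$ types.
\end{theorem}

The proof has two further consequences.

\begin{corollary}\label{cor:trade}
In every Bayesian variant of bilateral trade:
\begin{enumerate}
\item For each fixed $\eps>0$, it is NP-hard to decide whether the best posted price obtains at least $(1-\eps)\OPT$ or at most $(1/2+\eps)\OPT$.
\item The infimum, over all instances, of the ratio of the deterministic optimum to the randomized optimum is exactly $1/2$.
\end{enumerate}
\end{corollary}

With dominant strategies, both terms in part 3 of Theorem \ref{thm:simple} are nearly optimal. In particular, the dependence on $k$ is exponentially worse than with Bayesian incentives.

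\begin{theorem}\label{thm:ds}
Fix any dominant-strategy variant with strong or weak budget balance.
\begin{enumerate}
\item For each fixed $\eps>0$, it is NP-hard to compute a $(1/N^{1-\eps})$-approximation.
\item There is a constant $C$ such that, for each sufficiently large fixed $k$, there is no polynomial-time $(Ck^4/2^k)$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{enumerate}
\end{theorem}

A short reduction in Section \ref{sec:exante} covers the remaining variants and completes the answer to the first question.

\begin{corollary}\label{cor:all}
In every variant, deciding whether $\OPT$ is at least a given number is NP-complete.
\end{corollary}

\subsection{Related Work}

Conitzer and Sandholm \cite{CS02,CS04} began the algorithmic study of explicitly represented design problems. They proved deterministic design NP-hard for several objectives, including welfare without payments and revenue. The closest hardness result we know is that of Diakonikolas, Papadimitriou, Pierrakos and Singer \cite{DPPS12}. They show that meeting a welfare target and a revenue target together with a deterministic single-item auction is NP-hard, and they give a fully polynomial approximation scheme for two bidders. Their auctions have dominant strategies, so the allocation is monotone at every profile. Our main reduction exploits the fact that a Bayesian mechanism need only be monotone on average. The \#P-hardness results for optimal multi-item mechanisms \cite{DDT14,CMPY18,LLW26} rely on exponentially many type profiles and do not apply to explicit instances.

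For bilateral trade, the better of the seller-offering and buyer-offering mechanisms obtains half of the randomized optimum \cite{BCWZ17} and a constant fraction of the first best \cite{DMSW22}. With dominant strategies one is essentially left with posted prices \cite{HR87}, which is why Theorem \ref{thm:ds} uses more outcomes. Chen, He, Li and Sun \cite{CHLS19} showed that randomization does not help Bayesian mechanisms when there are several agents with independent, atomless types. Corollary \ref{cor:trade} gives its exact worst-case value in bilateral trade with finitely many types. Our main proof uses two standard tools: Myerson's payment bounds \cite{Mye81} and equal-revenue distributions.

\section{Preliminaries}\label{sec:prelim}

An instance has a finite set $O$ of outcomes, including a \emph{default} outcome $o_0$. Agent $a\in\{1,2\}$ has a finite type set $\Theta_a$ with positive probabilities, and the two types are independent. Her values are $v_a(\theta_a,o)$, with $v_a(\theta_a,o_0)=0$. All numbers are rational and listed explicitly. For a profile $\theta=(\theta_1,\theta_2)$, let
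$$w(\theta,o)=v_1(\theta_1,o)+v_2(\theta_2,o),\qquad\text{and let}\qquad \FB=\E\Big[\max_{o\in O}w(\theta,o)\Big].$$

A deterministic mechanism gives each profile an outcome $x(\theta)$ and payments $p_1(\theta),p_2(\theta)$. The utilities are $u_a(\theta)=v_a(\theta_a,x(\theta))-p_a(\theta)$. The \emph{standard IP} has three groups of constraints.
\begin{enumerate}
\item \emph{Incentive compatibility.} With \emph{dominant strategies} we require, for all $\theta$ and $\theta_1'$,
\begin{equation}\label{eq:ic}
u_1(\theta_1',\theta_2)\ge u_1(\theta)+v_1(\theta_1',x(\theta))-v_1(\theta_1,x(\theta)),
\end{equation}
and symmetrically for agent 2. With \emph{Bayesian} incentives we require this only in expectation over the other agent's type.
\item \emph{Individual rationality} (IR). We require $u_a\ge0$, either at every profile (\emph{ex post}) or in expectation given $\theta_a$ (\emph{interim}).
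\item \emph{Budget balance.} We require $p_1+p_2=0$ at every profile (\emph{strong}), or $p_1+p_2\ge0$ at every profile (\emph{weak}), or $\E[p_1+p_2]\ge0$ (\emph{ex ante}).
\end{enumerate}
The objective is either the \emph{welfare} $W=\E[w(\theta,x(\theta))]$, or $\E[u_1+u_2]$, which counts any budget surplus as lost. A \emph{variant} is a choice of one constraint from each group and one objective. In every variant a feasible mechanism satisfies
\begin{equation}\label{eq:nonneg}
0\le\E[u_1+u_2]\le W.
\end{equation}
Once $x$ is fixed, the best payments are found by a linear program. So the decision version of every variant is in NP.

Call a mechanism \emph{strict} if it is ex-post IR and strongly budget balanced. A strict mechanism meets every form of constraints 2 and 3, and its two objectives are equal.

In \emph{bilateral trade} there is one outcome other than $o_0$. The buyer's value for it is $b$, and the seller's is $-c$, where $c$ is his cost. The welfare is then the expected gain from trade. A \emph{posted price} $p$ trades at price $p$ whenever $c\le p\le b$.

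\section{Simple Mechanisms}

This section proves Theorem \ref{thm:simple}. All the mechanisms are deterministic and strict. In parts 2 and 3 we assume that agent 2 has $k$ types.

\begin{proof}[Proof of part 1, after \cite{BCWZ17}]
Let $\Pi_S$ be the seller's expected utility when he makes his best take-it-or-leave-it offer, and define $\Pi_B$ likewise for the buyer. The two offer mechanisms are Bayesian incentive compatible and have welfare at least $\Pi_S$ and $\Pi_B$, respectively.

Take any feasible mechanism, even a randomized one, with expected utilities $U_B$ and $U_S$. Let $\phi$ be the buyer's ironed virtual value. By \cite{Mye81}, her expected payment is at most the expectation of $\phi(b)$ times the probability of trade, and $\E[\max\{\phi(b)-c,0\}]=\Pi_S$. Hence $W-U_B\le\Pi_S$. Symmetrically, $W-U_S\le\Pi_B$. Adding these and using (\ref{eq:nonneg}) gives $W\le\Pi_S+\Pi_B$.
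\end{proof}

\begin{proof}[Proof of part 2]
Fix $j\in\Theta_2$. Agent 1 proposes an outcome $o$, for which agent 2 is to pay him $v_2(j,o)$. Agent 2 accepts if her utility is nonnegative; otherwise the outcome is $o_0$ and nobody pays. The mechanism makes the best proposal for agent 1's reported type. Type $j$ accepts every proposal, so type $\theta_1$ has expected utility at least $\Pr[j]\cdot\max_o w((\theta_1,j),o)$. The welfares of these $k$ mechanisms therefore sum to at least $\FB$.
\end{proof}

\begin{proof}[Proof of part 3]
For $j\in J\subseteq\Theta_2$, let $O_{j,J}$ consist of $o_0$ and all outcomes $o$ such that
$$\{\theta_2: v_2(\theta_2,o)\ge v_2(j,o)\}=J.$$
Mechanism $M_{j,J}$ chooses $o_0$, without payments, if agent 2 reports a type outside $J$. Otherwise agent 1 gets his favorite $o\in O_{j,J}$, where agent 2 pays him $v_2(j,o)$. Types in $J$ have nonnegative utility for every option, and types outside $J$ have nonpositive utility for every option. So truthful reporting is dominant for both agents, and the welfare is nonnegative at every profile.

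At a profile $(\theta_1,j)$, the mechanism maximizes $w$ over $O_{j,J}$. For each profile, pick a welfare-maximizing outcome and a set $O_{j,J}$ that contains it. This yields at most $\min\{N,k2^{k-1}\}$ distinct mechanisms, whose welfares sum to at least $\FB$. We return the best one.
\end{proof}

\section{Hardness of Bilateral Trade}

This section proves Theorem \ref{thm:main}. We reduce from the following problem, which we call \textsc{Equal Partition}. The input consists of positive integers $a_1,\ldots,a_n$, $A$ and $m\ge2$ with $\sum_ia_i=mA$. The question is whether $[n]$ can be split into $m$ groups, each of sum $A$. The problem is NP-hard for $m=2$, and it is strongly NP-hard in general because it contains \textsc{3-Partition} \cite{GJ79}. We may assume $m\le n$.

\subsection{The Reduction}

We make two normalizations. First, types have positive \emph{weights} in place of probabilities, and expectations become weighted sums. Rescaling an agent's weights affects neither feasibility nor welfare ratios. Second, some costs are slightly negative. Adding $1$ to all values, costs and trading prices removes this without changing any utility.

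Fix an integer $T\ge10$ and let
$$B=4^TA,\qquad \lambda=\frac1{mT},\qquad \kappa=1+m\lambda,\qquad D=1+(m+1)B,\qquad \eta=\frac{\lambda}{30D}.$$
Both agents have a \emph{ladder} of types indexed by $t=0,\ldots,T$. Set $F_0=B$, $F_t=B/2^{t+1}$ for $1\le t\le T$, and $F_{T+1}=0$. Let
$$h_t=\frac{2^t}{2B}\qquad\text{and}\qquad f_t=F_t-F_{t+1}.$$
Then $h_t<0.001$ and $f_t\ge2^{T-1}$ for all $t$. Moreover,
\begin{equation}\label{eq:ladder}
h_0F_0=\frac12,\qquad h_tF_t=\frac14\ \ (1\le t\le T),\qquad \Lambda:=\sum_{t=0}^Tf_th_t=\frac{T+4}8.
\end{equation}

The buyer has the following types, of total weight $D$, in increasing order of value:
\begin{itemize}
\item \emph{small} buyers $i\in[n]$, with value $i\eta/n$ and weight $4^Ta_i$;
\item \emph{ladder} buyers $t=0,\ldots,T$, with value $h_t$ and weight $f_t$;
\item the \emph{top} buyer, with value $1$ and weight $1$.
\end{itemize}
The seller has the following types:
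\begin{itemize}
\item \emph{light} sellers $j\in[m]$, with cost $-j\eta/m$ and weight $\lambda$;
\item the \emph{main} seller, with cost $0$ and weight $1$;
\item \emph{ladder} sellers $t=0,\ldots,T$, with cost $c_t$ and weight $f_t$, where $c_t=1-h_t$ for $t\ge1$.
\end{itemize}

The parameter that we tune is $c_0$. Let $R=h_0(B+1)=1/2+h_0$, and define $c_0$ by
\begin{equation}\label{eq:tune}
(1-c_0)(B+\kappa)=1-R+\lambda R.
\end{equation}
Since $\lambda\le1/20$, the right-hand side lies between $0.49$ and $0.53$. Hence $0<1-c_0<1/B=h_1$, and $c_T<\cdots<c_1<c_0<1$.

\subsection{Plan of the Proof}

Nearly all the first-best welfare comes from two groups of trades, each worth about $\Lambda$. Section \ref{sec:two} gives two solutions. The first is a posted price that serves one group. The second serves both groups, and by (\ref{eq:tune}) it has just enough money to do so, provided that a partition exists. Section \ref{sec:relax} relaxes the standard IP and shows that any mechanism that trades in both groups contains a partition. Section \ref{sec:finish} chooses $T$.

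\subsection{Notation and two simple solutions}\label{sec:two}

Let $\mu(b)$ and $\nu(c)$ be the weights of value $b$ and cost $c$, and let $x(b,c)\in\{0,1\}$ indicate trade. Define the \emph{quantities}
$$X(b)=\sum_c\nu(c)\,x(b,c)\qquad\text{and}\qquad Y(c)=\sum_b\mu(b)\,x(b,c).$$
Let $P(b)$ and $Q(c)$ be the corresponding weighted sums of the buyer's payments and the seller's receipts. The Bayesian incentive constraints depend only on the pairs $(X,P)$ and $(Y,Q)$.

The profiles with $b>c$ are of three kinds.
\begin{itemize}
\item \emph{Group I}: a ladder buyer and the main seller. These are worth $\Lambda$ in total.
\item \emph{Group II}: the top buyer and a ladder seller. These are worth $\Lambda-f_0h_0+f_0(1-c_0)$, which is within $1$ of $\Lambda$.
\item All others. They involve the main seller or a light seller, and are worth at most $\kappa+m\lambda\Lambda+2\eta\kappa D<2$. The top buyer and the main seller alone are worth $1$.
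\end{itemize}
Therefore
\begin{equation}\label{eq:fb}
2\Lambda\le\FB\le2\Lambda+3,
\end{equation}
and a mechanism with welfare above $\Lambda+3$ must trade in both Group I and Group II.

\medskip\noindent\emph{Solution 1.} Post the price $0$. The welfare is at least $\Lambda$.

\medskip\noindent\emph{Solution 2.} Given a partition $I_1,\ldots,I_m$ of $[n]$ into groups of sum $A$, make the following trades, with the buyer paying the price to the seller. At all other profiles there is no trade and no payment.
\begin{center}
\begin{tabular}{lll}
Buyer & Seller & Price\\ \hline
top & ladder or light & $c_0$\\
top & main & $c_0-(1-\lambda)/2$\\
ladder & main & $(1-\lambda)h_0$\\
small $i\in I_j$ & light $j$ & $0$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:yes}
Solution 2 is strict and Bayesian incentive compatible, and its welfare is at least $2\Lambda$.
\end{lemma}
\begin{proof}
Every price lies between the cost and the value, so the mechanism is strict. It makes all trades of both groups and the trade between the top buyer and the main seller. Its welfare is thus at least $2\Lambda$.

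A ladder seller has $(Y,Q)=(1,c_0)$. A light seller has $(B+1,c_0)$, because each $I_j$ has weight $B$. The main seller also has $(B+1,c_0)$, because $Bh_0=1/2$. A seller with positive cost prefers the first pair, and every other seller weakly prefers the second.

A small buyer has $(X,P)=(\lambda,0)$ and a ladder buyer has $(1,(1-\lambda)h_0)$. The top buyer has $X=B+\kappa$ and, by (\ref{eq:tune}),
$$P=c_0(B+\kappa)-\frac{1-\lambda}2=(B+\kappa-1)+(1-\lambda)h_0.$$
So moving from the first pair to the second costs $h_0$ per unit, and moving from the second to the third costs $1$ per unit. Small values lie in $[0,h_0]$, ladder values lie in $[h_0,1]$, and the top value is $1$. Hence every buyer weakly prefers her own pair.
\end{proof}

\subsection{Serving both groups requires a partition}\label{sec:relax}

Write $b^-$ for the next value below $b$ and $c^+$ for the next cost above $c$. If there is no such type, set $X(b^-)=P(b^-)=0$ or $Y(c^+)=Q(c^+)=0$. Write $\mu(\ge b)$ and $\nu(\le c)$ for cumulative weights. The \emph{relaxed IP} has only the variables $x(b,c)\in\{0,1\}$, and the following constraints:
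\begin{enumerate}
\item[(R1)] The welfare is nonnegative.
\item[(R2)] $X$ is nondecreasing and $Y$ is nonincreasing.
\item[(R3)] $\displaystyle\sum_b b\,\mu(\ge b)\big(X(b)-X(b^-)\big)\ \ge\ \sum_c c\,\nu(\le c)\big(Y(c)-Y(c^+)\big)$.
\end{enumerate}
A mechanism that is feasible in any variant satisfies these. Indeed, (R1) follows from (\ref{eq:nonneg}), and (R2) follows by adding the two incentive constraints between a pair of types. For (R3), the incentive constraints of adjacent types, together with interim IR for the lowest value and the highest cost, give
$$P(b)-P(b^-)\le b\big(X(b)-X(b^-)\big),\qquad Q(c)-Q(c^+)\ge c\big(Y(c)-Y(c^+)\big).$$
By telescoping, the left side of (R3) is at least $\sum_b\mu(b)P(b)$ and the right side is at most $\sum_c\nu(c)Q(c)$. Ex-ante budget balance now gives (R3).

\begin{lemma}\label{lem:no}
If a solution of the relaxed IP trades in both Group I and Group II, then the instance of \textsc{Equal Partition} is a yes-instance.
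\end{lemma}

Fix such a solution. We prove the lemma in three steps.

\begin{lemma}\label{lem:far}
Ladder sellers trade only with the top buyer.
\end{lemma}
\begin{proof}
Any other trade with a ladder seller has $b-c<-1/2$, and both types have weight at least $2^{T-1}$. It contributes less than $-2^{2T-3}<-(2\Lambda+3)$ to the welfare. By (\ref{eq:fb}), this violates (R1).
\end{proof}

Thus $Y\in\{0,1\}$ on the ladder sellers. By (R2), those who trade are the sellers $t\ge\tau$ for some $\tau\in\{0,\ldots,T\}$. Every buyer other than the top one has $X\le\kappa$. Her quantity is at least $1$ if she trades with the main seller, and at most $m\lambda\le0.1$ otherwise.

Write $X_t=X(h_t)$, and let $X_*$ be the quantity of the highest small buyer. There is a trade in Group I, so $X_T\ge1$ by (R2).

\begin{lemma}\label{lem:budget}
Every ladder buyer trades with the main seller, and
\begin{equation}\label{eq:tight}
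RX_*+(1-R)(X_T-1)<0.61\,\lambda.
\end{equation}
\end{lemma}
\begin{proof}
All the differences in (R3) are nonnegative by (R2). The coefficient $b\,\mu(\ge b)$ is at most $\eta D$ for a small buyer and equals $R$ for ladder buyer $0$. By (\ref{eq:ladder}) it is at most $0.3$ for the other ladder buyers. It equals $1$ for the top buyer, whose quantity is at most $F_\tau+\kappa$. So the left side of (R3) is at most
$$2\eta D+R(X_0-X_*)+0.3\,(X_T-X_0)+(F_\tau+\kappa-X_T).$$
On the right side, the ladder sellers contribute $c_\tau(F_\tau+\kappa)$, the main seller contributes $0$, and the light sellers contribute at least $-\eta D$. Since $3\eta D=\lambda/10$, we get
\begin{equation}\label{eq:key}
RX_*+(1-R)X_0+0.7\,(X_T-X_0)\ \le\ (1-c_\tau)(F_\tau+\kappa)+\frac{\lambda}{10}.
\end{equation}

The left side of (\ref{eq:key}) is at least $RX_*+(1-R)X_T\ge0.49$. If $\tau\ge1$, the right side equals $1/4+h_\tau\kappa+\lambda/10<0.3$. Hence $\tau=0$, and by (\ref{eq:tune}) the right side equals $1-R+\lambda R+\lambda/10<0.54$.

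If ladder buyer $0$ does not trade with the main seller, then $X_0\le0.1$ and the left side is at least $0.7\cdot0.9=0.63$, which is impossible. So $X_0\ge1$, and by (R2) every ladder buyer trades with the main seller. Finally, subtracting $1-R$ from both sides of
$$RX_*+(1-R)X_T\le1-R+\lambda R+\lambda/10$$
gives (\ref{eq:tight}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:no}]
By (\ref{eq:tight}) we have $X_*<1$, so no small buyer trades with the main seller. Thus $X_*=\lambda d$ and $X_T=1+\lambda d'$ for nonnegative integers $d,d'$. By (R2), each small buyer trades with at most $d$ light sellers, and each ladder buyer with at most $d'$. Both $R$ and $1-R$ exceed $0.49$, so (\ref{eq:tight}) gives $d+d'\le1$.

The main seller has $Y\ge B$ by Lemma \ref{lem:budget}. By (R2), so does every light seller. Hence each light seller trades with small and ladder buyers of total weight at least $B-1$. If $d=0$, summing over the light sellers gives $m(B-1)\le d'B\le B$, which is false. Therefore $d=1$ and $d'=0$.

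Let $I_j$ be the set of small buyers who trade with light seller $j$. These sets are disjoint, and $4^T\sum_{i\in I_j}a_i\ge4^TA-1$. By integrality, each has sum at least $A$. The total is $mA$, so they partition $[n]$ into groups of sum exactly $A$.
\end{proof}

\subsection{Finishing the reduction}\label{sec:finish}

In every Bayesian variant, a yes-instance has $\OPT\ge2\Lambda$ by Lemma \ref{lem:yes}. A no-instance has $\OPT\le\Lambda+3$ by Lemma \ref{lem:no} and (\ref{eq:nonneg}). Choose $T=O(1/\eps)$ with $\Lambda\ge3/\eps$. By (\ref{eq:fb}), the two cases then give $\OPT\ge(1-\eps)\FB$ and $\OPT\le(1/2+\eps)\FB$.

For fixed $T$, all numerators and denominators in the instance are polynomial in $n$, $m$ and $A$, so the hardness is strong. For $m=2$ the seller has $T+4$ types. This proves Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:trade}]
No posted price trades in both groups, so the best one has welfare between $\Lambda$ and $\Lambda+3$. Part 1 follows.

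For part 2, take a no-instance. Modify Solution 2 so that each small buyer trades with each light seller with probability $1/m$, at price $0$. The pairs $(X,P)$ and $(Y,Q)$ are those computed in Lemma \ref{lem:yes}. So the randomized optimum is at least $2\Lambda$, while the deterministic one is at most $\Lambda+3$. Letting $T$ grow shows that the infimum is at most $1/2$. The proof of part 1 of Theorem \ref{thm:simple} shows that it is at least $1/2$.
\end{proof}

\section{Hardness with Dominant Strategies}

We prove Theorem \ref{thm:ds} by a reduction from \textsc{Independent Set}. Again, rare types that contribute little welfare decide what can be done for the common types.

\subsection{The Reduction}

Let $G=(V,E)$ have $n$ vertices and independence number $\alpha$. Let $\chi:V\to\{0,\ldots,K-1\}$ be a given proper coloring, where $K=2^r$ and $r\ge1$. The outcomes are $o_0$ and the vertices. Each type \emph{accepts} some vertices, with the values listed below. It \emph{rejects} the other vertices, with value $-M$.

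Agent 1 has $2n+1$ types:
\begin{itemize}
\item a \emph{null} type $\bot$, which accepts no vertex;
\item for each $y\in V$, a \emph{plain} type $y$, which accepts only $y$, with value $1$;
\item for each $y\in V$, a \emph{special} type $y^*$, which accepts $y$ with value $3K$, and accepts each neighbor $z$ of $y$ with $\chi(z)>\chi(y)$ with value $2$.
\end{itemize}
Agent 2 has $r+3$ types:
\begin{itemize}
\item a \emph{null} type $\bot$, which accepts no vertex;
\item a \emph{plain} type $g$, which accepts every vertex with value $0$;
\item for each $\ell\in[r]$, a \emph{special} type $\beta_\ell$, which accepts $z$ with value $1$ if bit $\ell$ of $\chi(z)$ is $1$;
\item a \emph{special} type $\sigma$, which accepts every vertex $z$ with value $3\chi(z)+3$.
\end{itemize}
Let $\delta=1/(12Kn)$. For each agent, the null type has probability $2/3$, the plain types share $(1-\delta)/3$ equally, and the special types share $\delta/3$ equally. Let $\pi$ be the smallest probability of a profile, and set $M=10K/\pi$.

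\subsection{Feasible mechanisms and independent sets}

\begin{lemma}\label{lem:dsyes}
Some strict dominant-strategy mechanism has welfare at least $\alpha/(18n)$.
\end{lemma}
\begin{proof}
List a maximum independent set $I$ in nonincreasing order of color. Choose the first vertex of $I$ that both reported types accept, and $o_0$ if there is none. Use no payments.

For every type, the values of the accepted vertices of $I$ are nonnegative and nonincreasing along the list. For $y^*$ this is where independence is used: if $y\in I$, then $y^*$ accepts no other vertex of $I$. A false report can lead only to $o_0$, to a vertex that the deviating agent rejects, or to a vertex that both accept. None of these is better than the truthful outcome.

The welfare is nonnegative at every profile and equals $1$ at $(y,g)$ for $y\in I$. Each of these profiles has probability $(1-\delta)^2/(9n)\ge1/(18n)$.
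\end{proof}

Now fix any mechanism that has dominant strategies, is interim IR, and is weakly budget balanced.

\begin{lemma}\label{lem:ir}
The mechanism never chooses a vertex that one of the two types rejects, and it is ex-post IR.
\end{lemma}
\begin{proof}
All values are at most $3K$. One rejected vertex would make the welfare at most $6K+\pi(3K-M)<0$, contrary to (\ref{eq:nonneg}). In particular, the outcome is $o_0$ whenever some agent reports $\bot$.

By (\ref{eq:ic}), $u_1(\theta_1,\bot)$ is therefore a constant $\gamma_1$, and $u_2(\bot,\theta_2)$ is a constant $\gamma_2$. Budget balance gives $u_1(\bot,\theta_2)\le-\gamma_2$ for all $\theta_2$. Interim IR for agent 1's null type then gives $2\gamma_1\ge\gamma_2$. Symmetrically $2\gamma_2\ge\gamma_1$, so both constants are nonnegative. Budget balance at $(\bot,\bot)$ forces $\gamma_1=\gamma_2=0$.

Now $u_1(\bot,\theta_2)$ is nonpositive and has nonnegative mean, so it is always $0$. Agent 1 can thus secure utility $0$ at every profile by reporting $\bot$. The same holds for agent 2.
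\end{proof}

\begin{lemma}\label{lem:ind}
The set $S=\{y\in V: x(y,g)=y\}$ is independent.
\end{lemma}
\begin{proof}
We use two consequences of Lemma \ref{lem:ir}. First, the term $u_1(\theta)$ in (\ref{eq:ic}) is nonnegative and may be dropped, and likewise for agent 2. Second, budget balance gives $u_1+u_2\le w$ at each profile. So if some agent has positive utility, the outcome is a vertex that both types accept.

Suppose that $y,z\in S$ are adjacent, with $\chi(z)>\chi(y)$. Some bit $\ell$ is $1$ in $\chi(z)$ and $0$ in $\chi(y)$.

From $x(z,g)=z$ we get $u_2(z,\beta_\ell)\ge1$, and hence $x(z,\beta_\ell)=z$. This gives $u_1(y^*,\beta_\ell)\ge2-1>0$. So $z'=x(y^*,\beta_\ell)$ is a vertex accepted by both $y^*$ and $\beta_\ell$. Since $\beta_\ell$ rejects $y$, we have $\chi(z')\ge\chi(y)+1$. Therefore
$$u_2(y^*,\sigma)\ge(3\chi(z')+3)-1\ge3\chi(y)+5.$$
From $x(y,g)=y$ we get $u_2(y,\sigma)\ge3$, and hence $x(y,\sigma)=y$. Therefore
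$$u_1(y^*,\sigma)\ge3K-1.$$
The utilities at $(y^*,\sigma)$ thus sum to at least $3K+3\chi(y)+4$. At this profile the outcome $y$ has welfare $3K+3\chi(y)+3$, and every other outcome has welfare at most $3K+2$. This contradicts budget balance.
\end{proof}

\subsection{Finishing the reduction}

Profiles with a null type contribute no welfare. Profiles with two plain types contribute at most $|S|/(9n)\le\alpha/(9n)$. The others have total probability at most $2\delta/9$ and contribute at most $12K\delta/9=1/(9n)$. Together with Lemma \ref{lem:dsyes}, this gives
$$\alpha/2\ \le\ 9n\cdot\OPT\ \le\ 2\alpha$$
in every variant covered by Theorem \ref{thm:ds}.

For part 1, give all vertices different colors. Then $r=\lceil\log_2n\rceil$ and $N=O(n\log n)$. Zuckerman \cite{Zuc07} proved that approximating $\alpha$ within a factor $n^{1-\eps'}$ is NP-hard for every $\eps'>0$. Taking $\eps'=\eps/2$ gives part 1.

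For part 2, let $r=k-3$. A graph of maximum degree $\Delta=2^r-1$ can be colored greedily with $2^r$ colors. By Chan \cite{Cha16}, there is a constant $c>0$ such that, for all large $\Delta$, no polynomial-time algorithm approximates $\alpha$ on such graphs within a factor $c\Delta/\log^4\Delta$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. This proves Theorem \ref{thm:ds}.

\subsection{Ex-ante budget balance}\label{sec:exante}

For Corollary \ref{cor:all} it remains to treat dominant strategies with ex-ante budget balance. We reduce from \textsc{Equal Partition} with $m=2$, so that $\sum_ia_i=2A$.

For each $i\in[n]$ create an outcome $o_i$ and a \emph{market} with four types. Two are buyer types, with values $a_i$ and $10a_i$ for $o_i$. Two are seller types, with costs $0$ and $8a_i$ for $o_i$. All types have weight $1$, and value $-100n^2A$ for the outcomes of other markets. By (\ref{eq:nonneg}), a feasible mechanism chooses $o_i$ only when both types belong to market $i$.

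Let $x_i^{b,c}$ indicate trade between value $ba_i$ and cost $ca_i$ in market $i$. Then
$$W=\sum_ia_i\big(10x_i^{10,0}+2x_i^{10,8}+x_i^{1,0}-7x_i^{1,8}\big).$$
By incentive compatibility and interim IR, the high-value buyer of market $i$ has total utility at least $9a_i(x_i^{1,0}+x_i^{1,8})$. The low-cost seller has at least $8a_i(x_i^{10,8}+x_i^{1,8})$. Subtracting these from $W$ and using (\ref{eq:nonneg}),
$$Z:=\sum_ia_i\big(10x_i^{10,0}-6x_i^{10,8}-8x_i^{1,0}-24x_i^{1,8}\big)\ge0.$$
Hence
$$W\le W+\frac Z8=\sum_ia_i\Big(\frac{45}4x_i^{10,0}+\frac54x_i^{10,8}-10x_i^{1,8}\Big)\le25A.$$
Equality forces $x_i^{10,0}=x_i^{10,8}=1$ and $x_i^{1,8}=0$ for all $i$, and $Z=0$. The last condition then reads $\sum_ia_ix_i^{1,0}=A$.

Conversely, let $I\subseteq[n]$ have sum $A$, and use the allocation just described with $x_i^{1,0}=1$ exactly for $i\in I$. Charge the buyer the lowest value in her market at which she would still trade. Pay the seller the highest cost in his market at which he would still trade. This mechanism has dominant strategies and is ex-post IR. Market $i$ has budget surplus $-4a_i$ if $i\in I$ and $4a_i$ otherwise, so the total is $0$. Both objectives equal $25A$.

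So $\OPT\ge25A$ if and only if a partition exists. With Theorems \ref{thm:main} and \ref{thm:ds}, this proves Corollary \ref{cor:all}.

\section{Conclusions}

The optimal deterministic budget-balanced mechanism problem is NP-hard in all its variants, already for two independent agents. For Bayesian bilateral trade the approximation threshold is exactly $1/2$, and a take-it-or-leave-it offer attains it. For dominant strategies with ex-post budget balance, the simple guarantee $1/N$ cannot be improved to $1/N^{1-\eps}$.

Several questions about approximation remain open. First, for Bayesian incentives with arbitrary outcomes our bounds are $1/k$ and $1/2$. Is there a constant-factor approximation? Second, for dominant strategies with ex-ante budget balance we proved only exact hardness. How well can that variant be approximated? Finally, the distributions in Theorem \ref{thm:main} are far from regular. Does bilateral trade with regular distributions admit an approximation scheme?

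\end{document}
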